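\documentclass{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Infinite-time incompleteness of Yamabe flow]{A short proof of infinite-time incompleteness\\ of noncompact Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahashi and Yamamoto found a Yamabe flow on $\R^n\setminus\{0\}$ which is complete at every time and has an incomplete limit. We give a short proof of their theorem by the classical maximum principle, including uniqueness among all flows and the exact asymptotics at both ends. We also correct the sign of the scalar curvature in their statement.
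\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We consider the Yamabe flow
\begin{equation}\label{flow}
\partial_t g_t=-\scal(g_t)\,g_t
\end{equation}
on a noncompact manifold. Takahashi and Yamamoto \cite{TY} showed that a solution can remain complete for all $t\ge0$ and yet converge to an incomplete metric. The purpose of this paper is to prove their theorem with three explicit comparisons: round spheres give completeness, hyperbolic balls give uniqueness, and a perturbed harmonic function gives convergence.

\subsection{Earlier work on the Yamabe flow}
The flow goes back to Hamilton \cite{H89}. For its convergence, after normalization, on closed manifolds, see Ye \cite{Y94} and Brendle \cite{B05}. On noncompact manifolds, completeness may be gained or lost. Giesen and Topping \cite{GT11} constructed instantaneously complete flows on surfaces, and Schulz \cite{S16} did so on hyperbolic space in higher dimensions. Daskalopoulos and Sesum \cite{DS08} found flows which lose completeness in finite time. In the example of \cite{TY} it is lost only in the limit.

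\subsection{Main result}
Let $n\ge3$, $M:=\R^n\setminus\{0\}$ and $r:=|x|$. Denote by $E_1$ the end $r\to\infty$ and by $E_2$ the end $r\to0$. The geometric terms below are recalled in Section \ref{geom}.

\begin{theorem}\label{main}
Let $c_1,c_2>0$ and $(n+2)/2<\lambda<n+2$, and put
\[
B:=\Bigl(\frac{2\lambda}{n+2}-1\Bigr)^2\in(0,1),\qquad
\tau:=\frac{(n-6)\lambda+2(n+2)}{2\lambda-(n+2)}.
\]
Then $M$ carries a metric $g_0$ with the following properties.
\begin{enumerate}
\item[(1)] If $n\ge6$, then $E_1$ is asymptotically Euclidean of order $(n-2)\lambda/(n+2)-2>0$.
\item[(2)] $E_2$ is asymptotically conical with link $(S^{n-1},Bg_{S^{n-1}})$, of every positive order. In particular, it is of order $\tau$ whenever $\tau>0$.
\item[(3)] $\scal(g_0)>0$.
\item[(4)] Exactly one solution $g_t$, $t\in[0,\infty)$, of \eqref{flow} starts from $g_0$. Moreover:
\begin{enumerate}
\item[(a)] each $g_t$ is complete and conformal to $g_{\R^n}$;
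\item[(b)] for each $t$, we have $r^{2n\lambda/(n+2)}\vol(g_t)\to c_1^{2n/(n+2)}\vol(g_{\R^n})$ as $r\to0$, and $\vol(g_t)\to c_2^{2n/(n+2)}\vol(g_{\R^n})$ as $r\to\infty$;
\item[(c)] $Y(M,g_t)=Y(S^n,g_{S^n})>0$ for each $t$;
\item[(d)] as $t\to\infty$, $g_t$ converges in $C^\infty_\loc(M)$ to the incomplete metric $c_2^{4/(n+2)}g_{\R^n}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{TY} with two necessary corrections; we refer to the arXiv version. First, (3) reads ``negative'' there. No metric with negative scalar curvature satisfies (2), see Remark \ref{sign}, and the metric used in \cite{TY} in fact has positive scalar curvature. Second, $\tau$ is asserted there to be positive, which fails exactly when $n=3$ and $\lambda\ge10/3$. Our $g_0$ is an exact cone near the origin, so that (2) holds in this range too.

\subsection{Reduction to the fast diffusion equation}
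Throughout the paper,
\[
k:=\frac{n-2}{2},\quad p:=\frac{n+2}{n-2},\quad \gamma:=\frac{2\lambda}{n+2},\quad \alpha:=k\gamma,\quad a:=c_1^{1/p},\quad b:=c_2^{1/p}.
\]
Thus $1<\gamma<2$, $0<\alpha<n-2$ and $p\alpha=\lambda$. For a function $v>0$,
\begin{equation}\label{scal}
\scal(v^{2/k}g_{\R^n})=-\frac{4(n-1)}{n-2}\,v^{-p}\Delta v .
\end{equation}
Every solution of \eqref{flow} stays in its initial conformal class. By \eqref{scal}, the flows starting from $v_0^{2/k}g_{\R^n}$ are therefore exactly the metrics
\begin{equation}\label{gt}
g_t=v\bigl(\,\cdot\,,(n-1)pt\bigr)^{2/k}g_{\R^n},
\end{equation}
where $v$ is a positive solution of
\begin{equation}\label{fde}
\partial_t(v^p)=\Delta v
\end{equation}
on $M$ with $v(\,\cdot\,,0)=v_0$. This is the fast diffusion equation for $u=v^p$.

\subsection{The initial metric}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For a small $\ell>0$, chosen in Subsection \ref{pf3}, we take
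\begin{equation}\label{init}
g_0:=v_0^{2/k}g_{\R^n},\qquad v_0:=ar^{-\alpha}+b\,\chi(r/\ell).
\end{equation}
The metric of \cite{TY} is obtained by replacing $\chi$ with $1$. Our proof covers it as well: it satisfies (1), (3) and (4), and its end $E_2$ is asymptotically conical of order $\tau$, with the same link, whenever $\tau>0$.

\subsection{Organization of this paper}
Section \ref{analysis} treats \eqref{fde} and contains all of the analysis. Section \ref{geom} deduces Theorem \ref{main}.

\section{Singular solutions of the fast diffusion equation}\label{analysis}

Solutions, subsolutions and supersolutions of \eqref{fde} are understood to be positive, continuous up to $t=0$, and of class $C^{2,1}$ for $t>0$. We prove two theorems.

\begin{theorem}\label{exist}
Let $v_0\in C^\infty(M)$ satisfy
\begin{equation}\label{data}
\max\{ar^{-\alpha},b\}\le v_0\le ar^{-\alpha}+b .
\end{equation}
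Then \eqref{fde} has a solution $v\in C^\infty(M\times[0,\infty))$ with initial value $v_0$ such that
\begin{enumerate}
\item[(i)] $b\le v\le ar^{-\alpha}+b$;
\item[(ii)] $v^p\ge c_1r^{-\lambda}(1-Ct\,r^{2\gamma-2})$, where $C:=\frac14n(n-2)\gamma(2-\gamma)a^{1-p}$;
\item[(iii)] $v(\,\cdot\,,t)\to b$ in $C^\infty_\loc(M)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unique}
Let $0<T<\infty$. Two solutions of \eqref{fde} on $M\times[0,T]$ with the same initial value coincide.
\end{theorem}

Before the proofs, we compare them with earlier work. Singularities which persist for all finite times and disappear as $t\to\infty$ were discovered, on bounded domains, by V\'azquez and Winkler \cite{VW11}. Hui and Kim \cite{HK17} proved existence and convergence on punctured $\R^n$ for a class of data containing \eqref{data}. The exact coefficient $c_1$ at the singularity and Theorem \ref{unique} are due to \cite{TY}, from which we also take the supersolution in (i). That paper treats a range of exponents $p$ and also finds the asymptotics of the gradient. Theorem \ref{main} needs neither, and we do not reprove them.

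In \cite{TY}, the lower bound comes from a weak subsolution glued from three pieces. We use instead the familiar device of comparison with shrinking spheres; the point is that the cone is an envelope of such spheres. Convergence is derived in \cite{TY} from monotonicity in time, a removable singularity theorem and Liouville's theorem. We use one barrier of Phragm\'en--Lindel\"of type.

Uniqueness is proved in \cite{TY} by Kato's inequality, weighted $L^1$ estimates, two removals of a cutoff at the origin, and the mean value inequality. We replace these by one application of the maximum principle to the time integral of the difference of the solutions. Such integrals were used by Herrero and Pierre \cite{HP85}, and Grillo, Muratori and Punzo \cite{GMP} connected them with the inequality $\Delta W\ge cW^p$ on complete manifolds. The hyperbolic barriers for this inequality are those of Loewner and Nirenberg \cite{LN74}. See also Schulz \cite{S19} for uniqueness on punctured closed manifolds when the initial metric extends smoothly.

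All our barriers come from two identities, valid for real constants $A_0,A_1$:
\begin{align}
\Delta r^{-\alpha}&=-\alpha(n-2-\alpha)\,r^{-\alpha-2}<0,\label{power}\\
\Delta(A_0+A_1r^2)^{-k}&=-n(n-2)A_0A_1\,(A_0+A_1r^2)^{-kp}\quad\text{where }A_0+A_1r^2>0.\label{form}
\end{align}
The second is the conformal description of the spaces of constant curvature.

We use three textbook facts on the annuli $\Omega_R:=\{1/R<r<R\}$. They concern functions bounded between two positive constants, for which \eqref{fde} is uniformly parabolic; see \cite[Chapters IV and V]{LSU} and \cite[Section 3.1]{V07}.
\begin{enumerate}
\item[(P1)] If $f>0$ is smooth on $\overline{\Omega_R}$, then \eqref{fde} has a solution which is continuous on $\overline{\Omega_R}\times[0,\infty)$, smooth on $\Omega_R\times[0,\infty)$, and equal to $f$ on the parabolic boundary.
\item[(P2)] Let a smooth solution on $\Omega_R\times[0,\infty)$ have initial value $f$ and take values in $[\theta,1/\theta]$, $\theta>0$. Then, for compact $K\subset\Omega_R$, each of its derivatives is bounded on $K\times[0,\infty)$ in terms of its order, $n$, $K$, $R$, $\theta$ and $f$ only.
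\item[(P3)] Let a subsolution $v$ and a supersolution $V$ be positive and continuous on $\overline{\Omega_R}\times[0,T]$, and let one of them have a bounded time derivative. If $v\le V$ on the parabolic boundary, then $v\le V$ everywhere.
\end{enumerate}
Fact (P3) is the weak maximum principle for $v-V$, which satisfies a linear parabolic inequality with bounded coefficients.

\subsection{Existence}
For $j\ge2$, let $v_j$ be the solution on $\Omega_j$ given by (P1) with $f=v_0$. The constant $b$ is a solution, and $ar^{-\alpha}+b$ is a supersolution by \eqref{power}. Hence \eqref{data} and (P3) give $b\le v_j\le ar^{-\alpha}+b$. By (P2) and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_\loc(M\times[0,\infty))$. The limit $v$ is a solution with initial value $v_0$, and it satisfies (i).

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{unique}]
Call the solutions $v_1$ and $v_2$. Define $L>0$ by $L^{p-1}=2n(n-2)T$, and for $R>1$ set
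\[
\phi_R:=L\Bigl(R-\frac{r^2}{R}\Bigr)^{-k}+L\Bigl(Rr^2-\frac1R\Bigr)^{-k}\qquad\text{on }\Omega_R .
\]
This function is positive, blows up at $\partial\Omega_R$, and tends to $0$ pointwise as $R\to\infty$. Applying \eqref{form} with $A_0A_1=-1$ to each term, and using $y^p+z^p<(y+z)^p$ for $y,z>0$, we get
\begin{equation}\label{phi}
0<T\Delta\phi_R<\tfrac12\phi_R^p .
\end{equation}

Fix $R$. Since the initial values agree, every small $\eta>0$ satisfies $|v_1^p-v_2^p|(\,\cdot\,,\eta)\le\frac12\phi_R^p$ on $\Omega_R$. Put
\[
W(x,t):=\int_\eta^t(v_1-v_2)(x,s)\,ds .
\]
Integration of \eqref{fde} in time gives
\begin{equation}\label{W}
\Delta W\ge v_1^p-v_2^p-\tfrac12\phi_R^p\qquad\text{on }\Omega_R\times[\eta,T].
\end{equation}
The function $W-t\phi_R$ attains a maximum on $\Omega_R\times[\eta,T]$, because it tends to $-\infty$ at $\partial\Omega_R$ uniformly in $t$. Suppose that this happens at a time $t>\eta$. At that point,
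\[
v_1-v_2=\partial_tW\ge\phi_R\qquad\text{and}\qquad \Delta W\le t\Delta\phi_R<\tfrac12\phi_R^p .
\]
The first inequality implies $v_1^p-v_2^p\ge\phi_R^p$, so the second contradicts \eqref{W}. The maximum is thus attained at $t=\eta$, where $W=0$. Hence $W\le t\phi_R$.

Letting $\eta\to0$ and then $R\to\infty$, we obtain $\int_0^t(v_1-v_2)\,ds\le0$ on $M\times[0,T]$. By symmetry this integral vanishes, and differentiation in $t$ gives $v_1=v_2$.
\end{proof}

\subsection{The estimate at the singularity}
\begin{proof}[Proof of Theorem \ref{exist} (ii)]
Fix $s>0$. Since $\gamma<2$, the function $r^\gamma$ is concave in the variable $r^2$, so it lies below its tangent line at $r=s$:
\[
r^\gamma\le A_0+A_1r^2,\qquad A_0:=\Bigl(1-\frac\gamma2\Bigr)s^\gamma,\quad A_1:=\frac\gamma2\,s^{\gamma-2}.
\]
Thus $S:=a(A_0+A_1r^2)^{-k}$ satisfies $S\le ar^{-\alpha}\le v_0$, and $S=as^{-\alpha}$ at $r=s$. By \eqref{form}, $\Delta S=-\mu S^p$ with $\mu:=Cs^{2\gamma-2}$. For $0\le t<1/\mu$, the function $\underline v:=(1-\mu t)^{1/p}S$ is a subsolution, since
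\[
\partial_t(\underline v^p)=-\mu S^p\le-\mu(1-\mu t)^{1/p}S^p=\Delta\underline v .
\]
As $\underline v\le v_0$, (P3) gives $\underline v\le v_j$ on $\Omega_j$, and so $\underline v\le v$. At $r=s$ this reads $v^p\ge c_1s^{-\lambda}(1-\mu t)$, which is also trivially true for $t\ge1/\mu$. Since $s$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{exist} (iii)]
Fix $\eps>0$. Since $0<\alpha<n-2$, there is $R>1$ such that $ar^{-\alpha}\le\eps(1+r^{2-n})$ on $M\setminus\Omega_R$. For $\delta>0$, set
\[
V:=b+\eps(1+r^{2-n})+ae^{-\delta t}r^{-\alpha}.
\]
By (i), we have $v\le V$ at $t=0$, and at all times on $M\setminus\Omega_R$. As $r^{2-n}$ is harmonic, \eqref{power} gives
\[
\partial_t(V^p)-\Delta V=ae^{-\delta t}r^{-\alpha-2}\bigl(\alpha(n-2-\alpha)-\delta p\,r^2V^{p-1}\bigr).
\]
On $\Omega_R\times[0,\infty)$, the quantity $r^2V^{p-1}$ is bounded independently of $\delta$. So $V$ is a supersolution there when $\delta$ is small, and (P3) yields $b\le v\le V$ on $M\times[0,\infty)$. Letting $t\to\infty$ and then $\eps\to0$, we see that $v\to b$ locally uniformly. By (i), (P2) and the Arzel\`a--Ascoli theorem, the convergence holds in $C^\infty_\loc(M)$.
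\end{proof}

\section{From the equation to the metrics}\label{geom}

We now prove Theorem \ref{main}, with the conventions of \cite{TY}.

\begin{definition}\label{ends}
Suppose that, far enough out on an end, a metric has the form $d\rho^2+F(\rho)g_{S^{n-1}}$ with $\rho\in[\rho_0,\infty)$. Suppose also that, for some $\beta,\sigma>0$ and all $j\ge0$,
\[
\partial_\rho^j\bigl(F(\rho)-\beta\rho^2\bigr)=O(\rho^{-\sigma-j})\qquad\text{as }\rho\to\infty .
\]
The end is called \emph{asymptotically Euclidean} of order $\sigma$ if $\beta=1$, and \emph{asymptotically conical} of order $\sigma$ with link $(S^{n-1},\beta g_{S^{n-1}})$ if $\beta<1$.
\end{definition}

\begin{definition}
The \emph{Yamabe constant} $Y(N,g)$ of an $n$-dimensional Riemannian manifold is the infimum of $\int_N\bigl(\frac{4(n-1)}{n-2}|\nabla f|^2+\scal(g)f^2\bigr)\vol(g)$ over all $f\in C_0^\infty(N)$ with $\|f\|_{L^{2n/(n-2)}}=1$.
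\end{definition}

\subsection{Proof of (1) and (2)}
One computation serves for both ends.

\begin{lemma}\label{cone}
Let $\beta>0$, $c>0$ and $\kappa>2$. As $s\to\infty$, the metric
\[
(1+cs^{-\kappa})^{2/k}(ds^2+\beta s^2g_{S^{n-1}})
\]
satisfies the condition in Definition \ref{ends} with $\sigma=\kappa-2$.
\end{lemma}

\begin{proof}
For $z$ near $0$, write $\psi(z):=(1+cz)^{1/k}=\sum_{i\ge0}\psi_iz^i$ and $h(z):=\sum_{i\ge0}\psi_iz^i/(1-i\kappa)$. Put $z=s^{-\kappa}$ and $\rho:=s\,h(z)$. Then $d\rho=\psi(z)\,ds$, so the metric is $d\rho^2+Fg_{S^{n-1}}$ with $F=\beta\rho^2\psi(z)^2/h(z)^2$. Since $\rho^{-\kappa}=z\,h(z)^{-\kappa}$ and $h(0)=\psi(0)=1$, the inverse function theorem makes $z$ a smooth function of $\rho^{-\kappa}$ near $0$. Hence $F-\beta\rho^2=\rho^{2-\kappa}G(\rho^{-\kappa})$ with $G$ smooth near $0$. Each differentiation preserves this form and lowers the power of $\rho$ by one.
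\end{proof}

For large $r$ we have $g_0=(1+(a/b)r^{-\alpha})^{2/k}b^{2/k}g_{\R^n}$. If $n\ge6$, then $\alpha>k\ge2$, and Lemma \ref{cone} with $s=b^{1/k}r$, $\beta=1$ and $\kappa=\alpha$ gives (1).

For $r\le\ell$, the substitution $s=a^{1/k}r^{1-\gamma}/(\gamma-1)$ gives
\[
g_0=a^{2/k}r^{-2\gamma}(dr^2+r^2g_{S^{n-1}})=ds^2+Bs^2g_{S^{n-1}},
\]
which proves (2). The metric of \cite{TY} has the additional factor $(1+(b/a)r^\alpha)^{2/k}$. When $\tau>0$, Lemma \ref{cone} applies to it with $\kappa=\alpha/(\gamma-1)=\tau+2$.

\subsection{Proof of (3)}\label{pf3}
The function $\Delta(\chi(r/\ell))$ is supported in $\{\ell\le r\le2\ell\}$ and is $O(\ell^{-2})$. On this set, $-\Delta(ar^{-\alpha})$ is at least a positive constant times $\ell^{-\alpha-2}$, by \eqref{power}. We may therefore fix $\ell$ so small that $\Delta v_0<0$ on $M$, and also $a(2\ell)^{-\alpha}\ge b$. The first condition gives (3) by \eqref{scal}, and the second gives \eqref{data}. For $v_0=ar^{-\alpha}+b$, both conclusions are immediate.

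\begin{remark}\label{sign}
The sign in (3) is forced by (2). Indeed, with $f=\sqrt F$, the scalar curvature of $d\rho^2+Fg_{S^{n-1}}$ is
\[
(n-1)f^{-2}\bigl((n-2)(1-f'^2)-2ff''\bigr).
\]
On an asymptotically conical end, $f'^2\to\beta<1$ and $ff''\to0$, so this is positive for large $\rho$. The opposite sign arises in \cite{TY} from writing the radial Laplacian as $\partial_r^2+r^{-1}\partial_r$ instead of $\partial_r^2+(n-1)r^{-1}\partial_r$.
\end{remark}

\subsection{Proof of (4)}
Since $v_0$ satisfies \eqref{data}, Theorems \ref{exist} and \ref{unique} show that \eqref{gt} defines the unique flow starting from $g_0$, for all $t\ge0$. As $\gamma>1$, the bounds (i) and (ii) give, at each fixed time,
\[
r^\lambda v^p\to c_1\quad\text{as }r\to0,\qquad v^p\to c_2\quad\text{as }r\to\infty .
\]
This is (b), because the volume form of $v^{2/k}g_{\R^n}$ is $(v^p)^{2n/(n+2)}\vol(g_{\R^n})$.

The same limits show that $r^2v^{2/k}$ is comparable to $r^{2-2\gamma}$ near $0$ and to $r^2$ near $\infty$, so it has a positive lower bound on $M$. Thus $g_t$ dominates a positive multiple of the complete cylindrical metric $r^{-2}g_{\R^n}$, and (a) follows.

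The Yamabe constant is a conformal invariant, and every function in $C_0^\infty(\R^n)$ has a translate supported in $M$. Hence $Y(M,g_t)=Y(M,g_{\R^n})=Y(\R^n,g_{\R^n})$. The sharp Sobolev inequality of Aubin \cite{A76} and Talenti \cite{T76} states that the last constant equals $Y(S^n,g_{S^n})=n(n-1)|S^n|^{2/n}$. This proves (c).

Finally, (iii) gives the convergence in (d), since $b^{2/k}=c_2^{4/(n+2)}$. The limit is incomplete because the origin lies at finite distance. This completes the proof of Theorem \ref{main}. \qed

\end{document}
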